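\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\PSL}{{\operatorname{L}}}
\newcommand{\PSU}{{\operatorname{U}}}
\newcommand{\OO}{{\operatorname{O}}}
\newcommand{\PSp}{{\operatorname{S}}}
\newcommand{\Sp}{{\operatorname{Sp}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rchi}{\widetilde\chi}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\co}{{:}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmP}{Theorem}
\newtheorem*{thmA}{Theorem A}
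\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title{A proof of a conjecture of Piterman on Quillen complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2024, Piterman conjectured that the Quillen complex of a finite almost
simple group has non-zero reduced Euler characteristic at every prime. We prove
this conjecture. For odd $p$ we obtain the same conclusion for every finite
group $G$ with $O_p(G)=1$ such that the composition factors of $F^*(G)$ are all
isomorphic, and so for every primitive permutation group with $O_p(G)=1$. For
$p=2$ this extension needs an extra hypothesis for just three families of
simple groups. The proof uses Sylow subgroups of simple groups which normalise
few $p$-subgroups and commute with no outer automorphism of order~$p$.
\end{abstract}

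\maketitle

\section{Introduction}

Let $\cA_p(G)$ be the poset of non-trivial elementary abelian $p$-subgroups of
a finite group $G$, and write $\rchi$ for the reduced Euler characteristic. Let
$\cE$ be the set of simple groups
$$\PSL_n(4^a)\ (n\ge3),\qquad \OO_{2n}^+(4^a)\ (n\ge5\text{ odd}),\qquad
  E_6(4^a),$$
where $a\ge1$. We prove the following non-vanishing theorem.

\begin{thmA}
 Let $G$ be a finite group and $p$ a prime with $O_p(G)=1$. Suppose that all
 composition factors of $F^*(G)$ are isomorphic to the same simple group $S$.
 If $p=2$ and $S\in\cE$, suppose also that every involution of $G$ normalises
 every component of $G$. Then $\rchi(\cA_p(G))\ne0$.
\end{thmA}

An almost simple group has only one component. In a primitive permutation group
$F^*(G)$ is the socle, which is a direct power of a simple group. Hence we obtain:

\begin{corB}
 We have $\rchi(\cA_p(G))\ne0$ in each of the following cases:
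 \begin{enumerate}
  \item[\rm(a)] $G$ is almost simple and $p$ is any prime;
  \item[\rm(b)] $G$ is a primitive permutation group, $p$ is odd and $O_p(G)=1$.
 \end{enumerate}
\end{corB}

Quillen \cite{Qu} conjectured that $\cA_p(G)$ is not contractible when
$O_p(G)=1$. Aschbacher and Kleidman \cite{AK} proved this for almost simple
groups. The non-vanishing of reduced rational homology follows for odd $p$ from
\cite{ASm,PS,DR}, and a proof for all primes has been announced in \cite{OAI}.
These results allow the Betti numbers to cancel in the Euler characteristic.
Its non-vanishing, considered in \cite{JM}, is a stronger property. For
instance, by Brown's congruence \cite{Br} it forces the total reduced rational
homology to have dimension at least $|G|_p$. Hawkes and Isaacs \cite{HI}
established it for $p$-solvable groups with $O_p(G)=1$ and abelian Sylow
$p$-subgroups.

Corollary~B(a) is Conjecture~6.1 of Piterman \cite{Pi}. To our knowledge the
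best previous result is the following one from the same paper.

\begin{thmP}[Piterman]
 Let $G$ be almost simple with socle $S$. Then $\rchi(\cA_p(G))\ne0$, except
 possibly when
 \begin{enumerate}
  \item[\rm(i)] $S$ is alternating and $p\in\{2,3\}$;
  \item[\rm(ii)] $S$ is sporadic and $p\in\{2,3,5\}$; or
  \item[\rm(iii)] $S$ is $\PSL_n(4^a)$ with $n\ge3$ or $E_6(4^a)$, and $p=2$.
 \end{enumerate}
\end{thmP}

Our starting point is the method by which Fumagalli and Malle \cite{FM}
generalised Wielandt's subnormality criterion. They test an almost simple group
against a $p'$-subgroup of its socle which normalises none of the relevant
$p$-subgroups. This subgroup comes from long cycles, self-centralising elements,
Zsigmondy primes or unipotent elements, and outer $p$-elements are eliminated
because they would have to centralise it. Such subgroups were first applied to
Quillen's conjecture in \cite{Ro,AK,ASm}. To get a congruence for the Euler
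characteristic itself we need a test subgroup of prime power order. We also need
one for $p=2$, where \cite[Thm.~C]{FM} fails.

For a non-abelian simple group $S$, call a prime divisor $\ell\ne p$ of $|S|$ a
\emph{test prime} for $(S,p)$ if
\begin{enumerate}
 \item[(T1)] no element of order $p$ in $\Aut(S)\setminus S$ centralises a
  Sylow $\ell$-subgroup of $S$, and
 \item[(T2)] $\ell$ does not divide $\rchi(\cA_p(S))$.
\end{enumerate}

\begin{thmC}
 Let $S$ be a finite non-abelian simple group and $p$ a prime. Then $(S,p)$ has
 a test prime if and only if $p$ is odd or $S\notin\cE$.
\end{thmC}

Theorem~C, and with it Theorem~A, depends on the classification of finite simple
groups. The groups in $\cE$ require a second argument. For them the Euler
characteristic turns out to be a value of a multivariate Tutte polynomial, in a
region where that polynomial has constant sign.

Theorem~C is proved in Section~\ref{sec:simple} and Theorem~A in
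Section~\ref{sec:main}. In Section~\ref{sec:other} we treat some groups for
which $F^*(G)$ has non-isomorphic composition factors, and we say what our
method leaves undecided.

\section{Simple groups}   \label{sec:simple}

\subsection{Notation and preliminary results}

Let $\cS_p(G)$ be the poset of all non-trivial $p$-subgroups of $G$. It is
homotopy equivalent to $\cA_p(G)$ by \cite[Prop.~2.1]{Qu}. With $p$ understood,
we put
$$\eps(G):=-\rchi(\cA_p(G))=\sum_\sigma(-1)^{|\sigma|},$$
where $\sigma$ runs over the chains of $\cS_p(G)$, the empty chain included.
Thus $\eps(G)=1$ if $G$ is a $p'$-group. We use the following facts from
\cite[Props.~2.4, 2.6 and Thm.~3.1]{Qu}, the last one combined with the
Solomon--Tits theorem.
\begin{enumerate}
 \item[(Q1)] If $O_p(G)\ne1$, then $\eps(G)=0$.
 \item[(Q2)] $\eps(G_1\times G_2)=\eps(G_1)\eps(G_2)$.
 \item[(Q3)] If $G$ is a finite group of Lie type in characteristic $p$ with a
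  BN-pair of rank $\rho$, then $\eps(G)=(-1)^\rho|G|_p$.
\end{enumerate}
If a group $Q$ acts on $G$, we write $\cS_p(G)^Q$ for the poset of $Q$-invariant
members of $\cS_p(G)$. Part (b) of the next lemma plays the role of
\cite[Lemma~2.2]{FM}.

\begin{lem}   \label{lem:cong}
 Let $Q$ be an $\ell$-group, where $\ell\ne p$ is a prime.
 \begin{enumerate}
  \item[\rm(a)] If $Q$ acts on $G$ by automorphisms, then
   $\eps(G)\equiv-\rchi(\cS_p(G)^Q)\pmod\ell$. In particular
   $\eps(G)\equiv1\pmod\ell$ if $\cS_p(G)^Q=\varnothing$.
  \item[\rm(b)] If $Q\le N\trianglelefteq G$ and $N$ contains all elements of
   order $p$ of $C_G(Q)$, then $\eps(G)\equiv\eps(N)\pmod\ell$.
 \end{enumerate}
\end{lem}

\begin{proof}
A chain is fixed by $Q$ exactly when all its terms are, and the other chains lie
in orbits of length divisible by $\ell$. This gives (a).

For (b) let $E\in\cS_p(G)^Q$. If $E\cap N=1$, then $[E,Q]\le E\cap N=1$,
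contrary to the hypothesis. So $E\mapsto E\cap N$ is an order-preserving
retraction of $\cS_p(G)^Q$ onto $\cS_p(N)^Q$. It is a homotopy equivalence since
$E\cap N\le E$. Now apply (a).
\end{proof}

For $B$ elementary abelian of order $p^k$ put $\mu(B)=(-1)^kp^{k(k-1)/2}$, the
M\"obius number of its subgroup lattice. The following standard formula is the
numerical form of a decomposition of $\cA_p(G)$ used in \cite{PS,Pi}.

\begin{lem}   \label{lem:moeb}
 If $N\trianglelefteq G$, then $\eps(G)=\sum_B\mu(B)\,\eps(C_N(B))$, where $B$
 runs over the elementary abelian $p$-subgroups of $G$ with $B\cap N=1$,
 including $B=1$.
\end{lem}

\begin{proof}
By P.~Hall's formula for the M\"obius function, $\eps(G)=\sum_E\mu(E)$, summed
over $E\in\cA_p(G)\cup\{1\}$. If $D=E\cap N$ has order $p^i$ and index $p^k$ in
$E$, then $D$ has $p^{ik}$ complements $B$ in $E$, and
$\mu(E)=p^{ik}\mu(B)\mu(D)$. Hence $\eps(G)$ is the sum of $\mu(B)\mu(D)$ over
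all $B$ as in the statement and all $D\in\cA_p(C_N(B))\cup\{1\}$.
\end{proof}

We also need Zsigmondy's theorem \cite{Zs}.

\begin{lem}   \label{lem:Zsig}
 Let $p$ be a prime and $k>2$, with $(p,k)\ne(2,6)$. Then there is a prime
 modulo which $p$ has multiplicative order exactly $k$.
\end{lem}

Such a prime is called a \emph{primitive} prime divisor of $p^k-1$. Theorem~C is
the combination of Propositions~\ref{prop:alt}, \ref{prop:spor},
\ref{prop:cross}, \ref{prop:def} and~\ref{prop:none} below.

\subsection{The case of alternating groups}

We adapt the orbit arguments of \cite[\S2.2]{FM}, with a Sylow subgroup in place
of a long cycle.

\begin{lem}   \label{lem:sym}
 Let $\ell\ne p$ be a prime, $Q\in\Syl_\ell(\fS_n)$ and $E\in\cS_p(\fS_n)^Q$.
 Then $\ell\nmid n$. If $\ell\mid n-1$, then $\ell^2\nmid n-1$, and $E$ has a
 single non-trivial orbit, which is regular of length $\ell+1$.
\end{lem}

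\begin{proof}
Let $c\in Q$ be an $\ell$-cycle with support $\Delta$, and let $\cO$ be a
non-trivial $E$-orbit meeting $\Delta$. Note that $c$ permutes the $E$-orbits.
If $\cO\subseteq\Delta$, the images of $\cO$ under $\seq c$ partition $\Delta$,
which is impossible as $p$ divides $|\cO|$. So $\cO$ contains a fixed point of
$c$. It is therefore $c$-invariant, and $\Delta\subseteq\cO$.

Now $Q$ contains $\lfloor n/\ell\rfloor$ disjoint $\ell$-cycles. If $\ell\mid n$,
every non-trivial $E$-orbit is a union of their supports. This is absurd, since
its length is a power of $p$.

Let $\ell\mid n-1$ and let $\alpha$ be the fixed point of $Q$. For the same
reason every non-trivial $E$-orbit contains $\alpha$, so there is only one, say
$\cO$. Applying this to the $Q$-invariant group $E_\alpha$ gives $E_\alpha=1$.
Take one of our cycles $c$ whose support $\Delta$ lies in $\cO$. The bijection
$E\to\cO$, $e\mapsto\alpha e$, commutes with the action of $c$, so
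$|E|-|C_E(c)|=\ell$. As $p\ne\ell$, this forces $C_E(c)=1$ and
$\cO=\Delta\cup\{\alpha\}$. Since $\cO$ is $Q$-invariant, $\Delta$ is a $Q$-orbit
of length $\ell$. There is no such orbit when $\ell^2\mid n-1$.
\end{proof}

\begin{prop}   \label{prop:alt}
 Let $n\ge5$ and $(n,p)\ne(6,2)$. Then $(\fA_n,p)$ has a test prime.
\end{prop}

\begin{proof}
Suppose first that for some prime $\ell\le n$ with $\ell\ne p$ we have
$\cS_p(\fS_n)^Q=\varnothing$, where $Q\in\Syl_\ell(\fS_n)$. Then (T2) holds by
Lemma~\ref{lem:cong}(a). For odd $p$ condition (T1) is void. For $p=2$ it holds
because $Q\le\fA_n$ and $\Aut(\fA_n)=\fS_n$.

By Lemma~\ref{lem:sym} we may thus assume that $n=p^a$, that $n-1$ is
square-free, and that every prime divisor of $n-1$ has the form $p^b-1$. For odd
$p$ this would give $n-1=2$. So $p=2$ and $a\ge3$, and $a\ne6$ as $9\mid63$. A
primitive prime divisor $\ell$ of $2^a-1$ can only equal $2^b-1$ if $b=a$. Hence
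$n=\ell+1$, and $Q$ is generated by an $\ell$-cycle $c$. As $C_{\fS_n}(Q)=Q$,
condition (T1) holds.

By Lemma~\ref{lem:sym} each $E\in\cS_2(\fS_n)^Q$ is regular, and $c$ permutes its
non-identity elements transitively. So $E$ is a non-trivial irreducible
$\mathbb F_2Q$-module, and $E=[E,c]\le\fA_n$. There are $(\ell-1)/a$ such modules
up to isomorphism. Each of them occurs, as one sees by identifying it with the
set of $n$ points and letting it act by translations. If $E$ and $E'$ are
isomorphic modules, they are conjugate by a permutation commuting with $c$, so
$E=E'$. Thus $\cS_2(\fA_n)^Q$ is an antichain of size $(\ell-1)/a$, and
$$\eps(\fA_n)\equiv1-(\ell-1)/a\pmod\ell.$$
Since $1<(\ell-1)/a<\ell$, condition (T2) follows.
\end{proof}

The pair $(\fA_6,2)$ is covered by Proposition~\ref{prop:cross}, since
$\fA_6\cong\PSL_2(9)$.

\subsection{The case of sporadic groups}

Here the Tits group is counted as sporadic. Orders and centralisers are taken
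from \cite{Atlas}, maximal subgroups from \cite{Wi}, and $p$-ranks from
\cite[Table~5.6.1]{GLS} and, for $B$, from \cite{La}. Most of the primes in
Table~\ref{tab:spor} are those chosen in \cite[Table~1]{FM}.

\begin{table}[htbp]
\caption{A self-centralising Sylow subgroup of order $\ell$.}\label{tab:spor}
$\begin{array}{|r|l||r|l|}\hline
\ell& S& \ell& S\\ \hline
 7& J_2& 29& Ru,\ Fi_{24}'\\
11& M_{11},\ M_{12},\ M_{22},\ HS,\ McL& 31& O'N\\
13& Suz,\ Fi_{22},\ {}^2F_4(2)'& 37& J_4\\
17& He,\ Fi_{23}& 47& B\\
19& J_1,\ J_3,\ HN,\ Th& 59& M\\
23& M_{23},\ M_{24},\ Co_1,\ Co_2,\ Co_3& 67& Ly\\ \hline
\end{array}$
\end{table}

\begin{prop}   \label{prop:spor}
 If $S$ is sporadic, then $(S,p)$ has a test prime for every $p$.
\end{prop}

\begin{proof}
As $|\Out(S)|\le2$, condition (T1) only matters for $p=2$. Let $\ell$ be as in
Table~\ref{tab:spor} and $Q\in\Syl_\ell(S)$. Then $|Q|=\ell$ and $C_S(Q)=Q$.
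Moreover $C_{\Aut(S)}(Q)=Q$ unless $S$ is $J_2$ or $McL$.

If $p=\ell$, then $\eps(S)=1-|S:N_S(Q)|$, so any prime divisor of $|S:N_S(Q)|$ is
a test prime.

Let $p\ne\ell$, and let $f$ be the order of $p$ modulo $\ell$. If
$E\in\cS_p(S)^Q$, then $Q$ acts fixed-point-freely on $\Omega_1(Z(E))$, so $S$
has $p$-rank at least $f$. But $p^f$ divides $|S|$ only in the following cases:
\begin{align*}
 p=2:&\quad J_2,\ Co_1,\ Fi_{23},\ Suz,\ Co_2,\ He,\ O'N,\ Fi_{22},\ B;\\
 p=3:&\quad Suz,\ Fi_{22},\ McL,\ {}^2F_4(2)'.
\end{align*}
The last six groups in the first line have $2$-ranks $6,10,6,3,10,14$, whereas
$f=12,11,8,5,12,23$ respectively. The last two groups in the second line have
$3$-ranks $4,2$, whereas $f=5,3$. By Lemma~\ref{lem:cong}(a) we conclude that
$\ell$ is a test prime, unless $(S,p)$ is one of the six pairs in
Table~\ref{tab:six}.

\begin{table}[htbp]
\caption{The remaining sporadic cases.}\label{tab:six}
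$\begin{array}{|lc|c|l|}\hline
S& p& \ell& \text{maximal subgroups of index prime to }\ell\\ \hline
J_2& 2& 5& \fA_5\times D_{10},\quad 5^2\co D_{12}\\
McL& 2& 5& \PSU_3(5),\quad 5^{1+2}\co3\co8\\
Co_1& 2& 5& 5^{1+2}\co\GL_2(5),\quad 5^3\co(4\times\fA_5).2\\
Fi_{23}& 2& 17& \PSp_8(2),\quad \PSp_4(4)\co4\\
Suz& 3& 13& G_2(4),\quad \PSL_3(3)\co2,\quad \PSL_2(25)\\
Fi_{22}& 3& 11& 2.\PSU_6(2),\quad 2^{10}\co M_{22},\quad M_{12}\\ \hline
\end{array}$
\end{table}

For these pairs take $\ell$ from Table~\ref{tab:six} and $Q\in\Syl_\ell(S)$.
The groups $Co_1$ and $Fi_{23}$ have no outer automorphisms. The outer
involutions of $J_2$ and $McL$ have centralisers in $S$ of order $336$ and
$7920$. So (T1) holds. Suppose that $E\in\cS_p(S)^Q$. Then $EQ$ lies in one of
the listed maximal subgroups $Y$.

Let $\ell=5$. If $O_5(Y)$ contains its centraliser in $Y$, then
$[E,O_5(Y)]\le E\cap O_5(Y)=1$ is a contradiction. The group $\PSU_3(5)$ is
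excluded by Proposition~\ref{prop:cross} below, and $\fA_5\times D_{10}$ by
projecting onto its two factors.

Let $S=Fi_{23}$. Then $E=[E,Q]$ lies in $\PSp_8(2)$ or $\PSp_4(4)$. By the
Borel--Tits theorem $Q$ lies in a proper parabolic subgroup of that group, but
these have order prime to $17$.

Finally let $p=3$. For $Suz$ and $Fi_{22}$ the order of $C_S(Q)$ is $13$ and $22$
respectively, so $E$ has rank at least $3$, respectively $5$. However, the
listed subgroups have $3$-rank at most $2$, respectively $4$.

Thus $\cS_p(S)^Q=\varnothing$ in all six cases, and (T2) holds.
\end{proof}

\subsection{Groups of Lie type in non-defining characteristic}

We regard $\Sp_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\PSL_2(9)$, $\PSU_3(3)$
and $\PSL_2(8)$. The next result is known (see \cite[\S8]{PS} and
\cite[\S6]{Pi}), and we include the short proof.

\begin{prop}   \label{prop:cross}
 Let $S$ be simple of Lie type in characteristic $r\ne p$, and $U\in\Syl_r(S)$.
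 Then $\cS_p(S)^U=\varnothing$, and $r$ is a test prime for $(S,p)$.
\end{prop}

\begin{proof}
For a proper parabolic subgroup $P$ of $S$, the centraliser of $O_r(P)$ in
$\Aut(S)$ is an $r$-group \cite[Thm.~2.6.5, Cor.~3.1.4]{GLS}. Taking for $P$ a
Borel subgroup gives (T1). Suppose $E\in\cS_p(S)^U$. The solvable group $EU$ is
proper in $S$, so by Tits' lemma \cite[Thm.~2.6.7]{GLS} it lies in a proper
parabolic subgroup $P$. Since $O_r(P)\le U$, we get
$[E,O_r(P)]\le E\cap O_r(P)=1$, a contradiction. Now (T2) follows from
Lemma~\ref{lem:cong}(a).
\end{proof}

\subsection{Groups of Lie type in defining characteristic}

Let $S={}^dX(q)$ with $q=p^a$, the Ree groups in characteristic $3$ being
written ${}^2G_2(3^a)$. An element $x\in\Aut(S)\setminus S$ of order $p$ is a
field, graph-field or graph automorphism. By \cite[Props.~4.9.1, 4.9.2]{GLS} and
\cite[\S\S8, 19]{ASe}, $|C_S(x)|$ divides the order of one of the following
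groups, taken with all their diagonal automorphisms:
\begin{enumerate}
 \item ${}^dX(q_0)$, where $q=q_0^p$ and $d\ne p$;
 \item ${}^pX(q_0)$, where $q=q_0^p$, $d=1$, and $X$ is simply laced with a
  diagram symmetry of order $p$;
 \item ${}^2X(q)$, where $p=2$, $a$ is odd and $S$ is $B_2(q)$ or $F_4(q)$;
 \item for $p=2$, the group $\Sp_{2\lfloor n/2\rfloor}(q)$ if $S$ is $\PSL_n(q)$
  or $\PSU_n(q)$ with $n\ge3$, the group $\Sp_{2n-2}(q)$ if
  $S=\OO_{2n}^\pm(q)$, and $F_4(q)$ if $S$ is $E_6(q)$ or ${}^2E_6(q)$; for
  $p=3$, the group $G_2(q)$ if $S$ is $\OO_8^+(q)$ or ${}^3D_4(q)$.
\end{enumerate}

\begin{prop}   \label{prop:def}
 Let $S\notin\cE$ be simple of Lie type in characteristic $p$. Then $(S,p)$ has
 a test prime.
\end{prop}

\begin{proof}
By (Q3), condition (T2) holds for every $\ell\ne p$. So we may assume that $p$
divides $|\Out(S)|$. This excludes ${}^2B_2(q)$, ${}^2F_4(q)$, $\PSL_2(p)$,
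$\PSL_2(8)$ and $\PSp_6(2)$. By Proposition~\ref{prop:cross} we may also exclude
$\PSU_4(2)\cong\PSp_4(3)$. It suffices to find $\ell\ne p$ such that $|S|_\ell$
divides none of the orders in (1)--(4).

Write $\ell_e$ for a primitive prime divisor of $p^{ae}-1$. Modulo $\ell_e$ the
order of $q$ is $e$, and if $q=q_0^p$ then the order of $q_0$ is $pe$. Each
$\ell_e$ used below exists, by Lemma~\ref{lem:Zsig} and the exclusions just made.

\smallskip\noindent
{\bf Case 1:} $p=2$, $a$ is odd, and $S$ is $\PSL_n(q)$ with $n\ge3$,
$\OO_{2n}^+(q)$, $E_6(q)$, $B_2(q)$ or $F_4(q)$.

Only (3) and (4) occur. For $\PSL_n(q)$ take $\ell_e$, where $e$ is the odd one
of $n$ and $n-1$. It divides no $q^{2i}-1$ with $1\le i\le n/2$. For
$\OO_{2n}^+(q)$ we have $|S|/|\Sp_{2n-2}(q)|=q^{n-1}(q^n-1)$, so any prime
divisor of $q^n-1$ will do. For $E_6(q)$, $B_2(q)$ and $F_4(q)$ take $\ell_9$,
$3$ and $\ell_3$. These do not divide $|F_4(q)|$, $|{}^2B_2(q)|$ and
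$|{}^2F_4(q)|$ respectively.

\smallskip\noindent
{\bf Case 2:} $S=\OO_{2n}^+(q)$, where either $p=2$ and both $a$ and $n$ are
even, or $p=3$ and $n=4$.

Take $\ell=\ell_n$. Then $|S|_\ell$ is the square of the $\ell$-part of $q^n-1$.
The groups $D_n(q_0)$ and $G_2(q)$ have order prime to $\ell$. In the order
formulas of ${}^2D_n(q_0)$, ${}^3D_4(q_0)$ and $\Sp_{2n-2}(q)$ only one factor is
divisible by $\ell$, namely $q_0^n+1$, $q_0^8+q_0^4+1$ and $q^n-1$ respectively.
This factor divides $q^n-1$.

\smallskip\noindent
{\bf Case 3:} all other groups.

As $S\notin\cE$, only (1) occurs, together with (4) for twisted groups. Let $h$
be maximal such that the $h$-th cyclotomic polynomial occurs in the order formula
of $S$, and take $\ell=\ell_h$. Then $\ell$ divides $|S|$. It does not divide the
order in (1), because $ph>h$. For $\PSU_n(q)$, $\OO_{2n}^-(q)$, ${}^2E_6(q)$ and
${}^3D_4(q)$ we have $h\ge2n-2$, $h=2n$, $h=18$ and $h=12$. The corresponding
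groups in (4) involve only cyclotomic polynomials of index at most $n$, $2n-2$,
$12$ and $6$. So their orders are prime to $\ell$ as well.
\end{proof}

\subsection{The groups in $\cE$}   \label{subsec:E}

Let $p=2$, and let $S\in\cE$ be defined over the field of order $t^2$. We recall
some facts from \cite[Thm.~2.5.12, Props.~4.9.1, 4.9.2]{GLS} and
\cite[\S\S8, 19]{ASe}. Let $H$ be the group of inner-diagonal automorphisms of
$S$. Let $\varphi$ and $\gamma$ be the standard field and graph automorphisms of
order $2$, and $V=\seq{\varphi,\gamma}\cong C_2\times C_2$. All involutions of
$\Aut(S)$ lie in $HV$. The group $H/S$ is cyclic of order dividing $t^2-1$, and
$\gamma$ inverts it. The involutions in $H\varphi$ and $H\varphi\gamma$ are
$H$-conjugate to $\varphi$ and $\varphi\gamma$. An involution $x\in H\gamma$ is
either $H$-conjugate to $\gamma$ or satisfies $O_2(C_H(x))\ne1$. The last
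statement also holds with $H$ replaced by $C_H(\varphi)$, which is the
inner-diagonal group of the same type over the field of order $t$.

The degrees of the Weyl group are $2,3,\ldots,n$ for $\PSL_n$, they are
$2,4,\ldots,2n-2,n$ for $\OO_{2n}^+$, and $2,5,6,8,9,12$ for $E_6$. Let $\cD_0$
and $\cD_1$ be the sets of even and of odd degrees. Both are non-empty, and all
members of $\cD_1$ are at least $3$. For each $W\le V$ the centraliser $C_H(W)$
is a group of Lie type in characteristic $2$, with the following invariants:
$$\begin{array}{c|c|c}
W& |C_H(W)|_{2'}& \text{BN-rank}\\ \hline
1& \prod_{\cD_0}(t^{2i}-1)\prod_{\cD_1}(t^{2i}-1)& |\cD_0|+|\cD_1|\\
\seq\varphi& \prod_{\cD_0}(t^i-1)\prod_{\cD_1}(t^i-1)& |\cD_0|+|\cD_1|\\
\seq{\varphi\gamma}& \prod_{\cD_0}(t^i-1)\prod_{\cD_1}(t^i+1)& |\cD_0|\\
\seq\gamma& \prod_{\cD_0}(t^{2i}-1)& |\cD_0|\\
V& \prod_{\cD_0}(t^i-1)& |\cD_0|
\end{array}$$

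\begin{prop}   \label{prop:none}
 If $S\in\cE$, then $(S,2)$ has no test prime.
\end{prop}

\begin{proof}
For $x=\gamma,\varphi,\varphi\gamma$ the odd part of $|H:C_H(x)|$ is, up to sign,
$$\prod_{i\in\cD_1}(t^{2i}-1),\qquad \prod_{i\in\cD_0\cup\cD_1}(t^i+1),\qquad
  \prod_{i\in\cD_0\cup\cD_1}((-t)^i+1).$$
Let $\ell$ be an odd prime. If $t^2$ has even order modulo $\ell$, the first
number is prime to $\ell$. Otherwise $t$ or $-t$ has odd order, and the second or
the third is prime to $\ell$. As $|S:C_S(x)|$ divides $|H:C_H(x)|$, condition
(T1) fails.
\end{proof}

This completes the proof of Theorem~C. The next lemma will replace the missing
test prime. For $W\le V$ put $\tau(W)=\eps(C_H(W))/|C_H(W)|$, which is non-zero
by (Q3). To the three subgroups of order $2$ we attach the numbers
$$u_{\seq\varphi}=\prod_{i\in\cD_1}\frac1{1-t^i},\qquad
  u_{\seq{\varphi\gamma}}=\prod_{i\in\cD_1}\frac1{1+t^i},\qquad
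  u_{\seq\gamma}=\prod_{i\in\cD_0}\frac1{1+t^i}.$$

\begin{lem}   \label{lem:E}
 \begin{enumerate}
  \item[\rm(a)] An elementary abelian $2$-subgroup $E\le HV$ with
   $O_2(C_H(E))=1$ is $H$-conjugate to a subgroup of $V$.
  \item[\rm(b)] For $B\le V$ we have $\tau(B)=\tau(V)\prod_Wu_W$, where $W$ runs
   over the subgroups of order $2$ of $V$ that contain $B$.
 \end{enumerate}
\end{lem}

\begin{proof}
(a) As $E\cap H$ is central in $C_H(E)$, it is trivial. If $|E|\le2$, the claim
is among the facts recalled above. If $|E|=4$, we may assume after conjugation
that $E=\seq{\varphi,x}$ with $x\in C_H(\varphi)\gamma$. The centraliser of $x$
in $C_H(\varphi)$ is $C_H(E)$, so $x$ is $C_H(\varphi)$-conjugate to $\gamma$.

(b) By (Q3) and the table, $\tau(W)/\tau(V)=u_W$ for $|W|=2$, and
$\tau(1)/\tau(V)$ is the product of all three numbers $u_W$.
\end{proof}

\section{Proof of Theorem A}   \label{sec:main}

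We first pass from simple groups to arbitrary ones by multiplying the test
subgroups of the components, as is done for Robinson subgroups in \cite{ASm,PS}.

\begin{prop}   \label{prop:red}
 Let $\ell\ne p$ be a prime such that $F(G)$ is an $\ell$-group. Let
 $L_1,\ldots,L_n$ be the components of $G$, where $n\ge0$, and put
 $S_i=L_i/Z(L_i)$. If $\ell$ is a test prime for every $(S_i,p)$, then
 $$\eps(G)\equiv\eps(S_1)\cdots\eps(S_n)\not\equiv0\pmod\ell.$$
\end{prop}

\begin{proof}
Put $N=F^*(G)$, let $Q\in\Syl_\ell(N)$, and let $x\in C_G(Q)$ have order $p$.
Then $x$ centralises $F(G)$ and the Sylow subgroup $Q\cap L_i$ of $L_i$. The
latter is not central in $L_i$, whereas distinct components intersect centrally.
So $x$ normalises each $L_i$. By (T1) it induces an inner automorphism on $S_i$,
and hence it acts on $L_i$ as some $y_i\in L_i$ does. Then
$x(y_1\cdots y_n)^{-1}\in C_G(N)\le N$, so $x\in N$. Lemma~\ref{lem:cong}(b) now
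gives $\eps(G)\equiv\eps(N)\pmod\ell$.

All $p$-subgroups of $N$ lie in $L_1\cdots L_n$, whose centre is an $\ell$-group.
Thus $\cS_p(N)\cong\cS_p(S_1\times\cdots\times S_n)$, and we conclude by (Q2) and
(T2).
\end{proof}

For the groups in $\cE$ we need a sign rule. With positive weights it is the kind
of statement used by Hawkes and Isaacs \cite{HI}. The form below is a special
case of a known zero-free region for multivariate Tutte polynomials, see Jackson
and Sokal \cite{JS}, and we give the usual deletion--contraction proof.

\begin{lem}   \label{lem:sign}
 Let $A$ be elementary abelian of order $2^r$, let $A_1,\ldots,A_k$ be subgroups
 of index $2$, and let $u_1,\ldots,u_k$ be real numbers with $|u_j|<1$. Put
 $$Z=\sum_{B\le A}\mu(B)\prod_{j\,:\,B\le A_j}u_j.$$
 Then $(-1)^rZ\ge0$, and the inequality is strict if
 $A\cap A_1\cap\cdots\cap A_k=1$.
\end{lem}

\begin{proof}
We use induction on $k$. For $k=0$ we have $Z=1$ if $A=1$, and $Z=0$ otherwise.
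If $A_i=A_j$ with $i\ne j$, we replace the two by a single subgroup with weight
$u_iu_j$. So assume that the $A_j$ are distinct. Then $Z=Z'+(u_k-1)Z''$, where
$Z'$ is the sum for $A$ and $A_1,\ldots,A_{k-1}$, while $Z''$ is the sum for
$A_k$ and its subgroups $A_j\cap A_k$ $(j<k)$ of index $2$. Hence
$$(-1)^rZ=(-1)^rZ'+(1-u_k)(-1)^{r-1}Z''.$$
By induction both terms are non-negative, and the second is positive if
$\bigcap_jA_j=1$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
We may assume $G\ne1$. If $S$ has prime order $\ell$, then $\ell\ne p$, and
Proposition~\ref{prop:red} applies with $n=0$. Otherwise $F(G)=1$ and
$F^*(G)=S^n$ for some $n$. By Theorem~C and Proposition~\ref{prop:red} we are
left with the case $p=2$ and $S\in\cE$. We use the notation of
Section~\ref{subsec:E}, and write $B_i$ for the $i$-th projection of a subgroup
$B\le(HV)^n$.

\smallskip\noindent
{\bf Step 1.} We may assume that $G=KA$ with $S^n\le K\le H^n$ and $A\le V^n$.

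Indeed, $G$ embeds in $\Aut(S^n)$, and by hypothesis its involutions lie in
$(HV)^n$. So replacing $G$ by $G\cap(HV)^n$ does not change $\cA_2(G)$. The image
of $V^n$ is a Sylow $2$-subgroup of $(HV)^n/S^n$. After conjugation it contains a
Sylow $2$-subgroup of $G/S^n$, and then we take $K=G\cap H^n$ and $A=G\cap V^n$.

Put $D=H^n/K$. This is an abelian group of odd order on which $A$ acts.

\smallskip\noindent
{\bf Step 2.} We have
$$\eps(G)=|K|\sum_{B\le A}\mu(B)\,|C_D(B)|\prod_{i=1}^n\tau(B_i).$$

Apply Lemma~\ref{lem:moeb} with $N=K$. The subgroups occurring there are the
complements $E$ to $K$ in $KB$, for $B\le A$. Since $|D|$ is odd, (Q2) gives
$$\eps(C_K(E))=\eps(C_{H^n}(E))=\prod_i\eps(C_H(E_i)).$$
If this is non-zero, then by (Q1) and Lemma~\ref{lem:E}(a) some $H^n$-conjugate
of $E$ lies in $V^n$. It also lies in $H^nB$, so it equals $B$.

For $h\in H^n$ we have $B^h\le KB$ if and only if $hK\in C_D(B)$. Moreover
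$N_{H^n}(B)=C_{H^n}(B)$. Hence exactly $|K|\,|C_D(B)|/|C_{H^n}(B)|$ of the
$H^n$-conjugates of $B$ lie in $KB$. Each of them contributes
$\mu(B)\,\eps(C_{H^n}(B))$, and the formula follows.

\smallskip\noindent
{\bf Step 3.} There are quotients $D_1,\ldots,D_n$ of $H/S$ such that for all
$B\le A$
$$|C_D(B)|=\prod_{i=1}^n\ \prod_{W\ge B_i}|C_{D_i}(W)|,$$
where, here and below, $W$ denotes a subgroup of order $2$ of $V$.

Filter $D$ by the images of the products of the first $i$ factors of $H^n$. The
$i$-th section $D_i$ is a quotient of the cyclic group $H/S$. So $V$ acts on it,
and $A$ acts through its $i$-th projection. By coprime action
$|C_D(B)|=\prod_i|C_{D_i}(B_i)|$. As $\gamma$ inverts $D_i$, we have
$C_{D_i}(\gamma)=1$ and $D_i=C_{D_i}(\varphi)\times C_{D_i}(\varphi\gamma)$. This
gives the claim for each of the five possibilities for $B_i$.

\smallskip\noindent
{\bf Step 4.} Conclusion.

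For each pair $(i,W)$ put
$$A_{i,W}=\{x\in A\mid x_i\in W\},\qquad u_{i,W}=|C_{D_i}(W)|\,u_W.$$
Steps 2 and 3 and Lemma~\ref{lem:E}(b) yield
$$\eps(G)=|K|\,\tau(V)^n\sum_{B\le A}\mu(B)\prod_{(i,W)\,:\,B\le A_{i,W}}u_{i,W}.
  \leqno{(*)}$$
All $u_{i,W}$ are non-zero. For $W=\seq\gamma$ we have $|u_{i,W}|\le1/(t^2+1)$,
and otherwise $|u_{i,W}|\le(t^2-1)/(t^3-1)$. So $|u_{i,W}|<1$ in all cases. The
subgroups $A_{i,W}$ have index at most $2$ in $A$ and intersect trivially. Those
equal to $A$ contribute a common non-zero factor to all terms of the sum. After
removing it we obtain $\eps(G)\ne0$ from Lemma~\ref{lem:sign}.
\end{proof}

Formula $(*)$ also gives the exact values in the cases without a test prime.

\begin{exmp}
Let $S=\PSL_3(4)$ and $p=2$. Then $\tau(V)=-1/3$, and the numbers $u_W$ are
$-1/7$, $1/9$ and $1/5$. For $n=1$ and $A=V$ the sum in $(*)$ has the form
$u_1u_2u_3-u_1-u_2-u_3+2$. For $G=\Aut(S)$ we have $D=1$, and we find
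$\rchi(\cA_2(G))=36864$. For $G=SV$ the group $D$ has order $3$ and is
centralised by $\varphi\gamma$. So $1/9$ is replaced by $1/3$, and
$\rchi(\cA_2(G))=10752$.
\end{exmp}

\section{Other conditions for non-vanishing}   \label{sec:other}

Proposition~\ref{prop:red} does not require the components to be isomorphic, but
only to share a test prime. We record two instances. The first is close to the
use of Robinson subgroups in \cite[\S8]{PS}.

\begin{thm}
 Let $G$ be a finite group and $p$ a prime.
 \begin{enumerate}
  \item[\rm(a)] Let $r\ne p$ be a prime. If every composition factor of $F^*(G)$
   has order $r$ or is of Lie type in characteristic $r$, then
   $\rchi(\cA_p(G))\equiv-1\pmod r$.
  \item[\rm(b)] If $p\ge5$ and every composition factor of $F^*(G)$ has order
   $2$ or is alternating of degree at least $5$, then $\rchi(\cA_p(G))$ is odd.
 \end{enumerate}
\end{thm}

\begin{proof}
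In (a), each non-abelian factor $S$ has $r$ as a test prime and satisfies
$\eps(S)\equiv1\pmod r$, by Proposition~\ref{prop:cross} and
Lemma~\ref{lem:cong}(a). In (b), one of $n$ and $n-1$ is even and $3$ is not a
power of $p$. So by Lemma~\ref{lem:sym} a Sylow $2$-subgroup of $\fS_n$
normalises no non-trivial $p$-subgroup, and $2$ is a test prime for $(\fA_n,p)$.
Both parts now follow from Proposition~\ref{prop:red}.
\end{proof}

We make no claim about arbitrary groups with $O_p(G)=1$. Nor have we been able to
decide whether the extra hypothesis in Theorem~A for $p=2$ and $S\in\cE$ can be
dropped. Proposition~\ref{prop:none} rules out a test prime there, and when an
involution interchanges two components the sum in $(*)$ acquires further terms
to which Lemma~\ref{lem:sign} does not apply. This is the only case in which
Corollary~B(b) is not proved here for $p=2$.

\end{document}
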